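# Unsplittable Flow with a Submodular Objective via Elimination Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maximizing a submodular function over the independent sets of a $k$-perfectly orientable graph admits an $\Omega(1/k)$-approximation [CQ23]. This covers interval scheduling. It does not cover the capacitated version, unsplittable flow on a path (UFP), whose conflict graphs on $n$ tasks can have $k=\Omega(n)$. We show that these graphs split into $O(\log\log n)$ parts, each $5$-perfectly orientable. This gives an $\Omega(1/\log\log n)$-approximation for UFP with a non-negative submodular objective, an exponential improvement over the known ratio $\Omega(1/\log n)$. The same ratio holds for weighted UFP with bags or time windows, where the known ratio was $\Omega(\log\log n/\log n)$.

We also show that a constant ratio is impossible, although UFP with a linear objective has a PTAS. Every algorithm with quasi-polynomially many value queries has ratio $O(1/\log\log\log n)$. Among algorithms that round the multilinear relaxation, ours is optimal up to a factor $O(\log\log\log n)$.

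## 1 Introduction

Many packing problems ask for an independent set in a graph of conflicts. They often become tractable when the graph can be oriented so that out-neighborhoods are simple.

**Definition 1.1** ([KT14]). A graph is *$k$-perfectly orientable* if it has an orientation in which the out-neighborhood of every vertex is covered by $k$ cliques.

Chekuri and Quanrud [CQ23] gave a $\frac1{e(k+1)}$-approximation for maximizing a non-negative submodular function over the independent sets of such a graph. The basic example is an interval graph, where $k=1$ and tasks compete for one unit of a resource over time. This paper studies what happens when demands and capacities vary.

**Definition 1.2.** An instance of *unsplittable flow on a path* (UFP) has edges $1,\dots,m$ with positive integer capacities $u_e$, and a set $V$ of $n$ tasks. Task $i$ uses an interval of edges $I_i=[s_i,t_i]$ and has a positive integer demand $d_i$. A set of tasks is *feasible* if its total demand on each edge $e$ is at most $u_e$.

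The *bottleneck* of task $i$ is $b_i=\min_{e\in I_i}u_e$, and its *slack* is $\ell_i=b_i-d_i$. We discard tasks with negative slack. By merging consecutive edges used by the same tasks, we may assume $m\le 2n$.

The difficult tasks are those whose demand is comparable to their bottleneck. Bonsma, Schulz and Wiese [BSW14] described their conflicts geometrically.

**Definition 1.3.** The *top-drawn rectangle* of task $i$ is the set of integer points $R_i=I_i\times[\ell_i+1,b_i]$.

The intersection graph of top-drawn rectangles can be the complete bipartite graph $K_{n/2,n/2}$, with tall thin rectangles crossing wide flat ones. Then $k\ge n/4$, and the bound of [CQ23] gives almost nothing.

### 1.1 Unsplittable flow with a submodular objective

In *submodular UFP* we have a value oracle for a submodular function $f:2^V\to\mathbb R_+$ and seek a feasible set of maximum value. We also allow *bag constraints*: the tasks are partitioned into bags, and a feasible set may contain at most one task from each. Bags model *time windows*, by giving each job one task for every admissible starting edge.

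*Motivation and related work.* One of the broad questions raised in [CQ23] is how much harder a packing problem becomes when a linear objective is replaced by a submodular one. UFP is a natural test. With a linear objective it has a constant-factor approximation [BSW14] and even a PTAS [GMW22]. Both use dynamic programming, which does not carry over to submodular objectives or to bags.

For submodular UFP, a constant ratio is known when every demand is at most every capacity [CVZ14]. In general the best ratio we know of is $\Omega(1/\log n)$, due to Adamaszek, Chalermsook, Ene and Wiese [ACEW18].

For linear weights with bags, Chakaravarthy et al. [CCG+14] obtained $\Omega(1/\log n)$. Grandoni, Ingala and Uniyal [GIU15] improved this to $\Omega(\log\log n/\log n)$, and gave a constant ratio for unit weights. Theirs is still the best polynomial-time bound for weighted time windows; see the discussion in [AGTW26]. A constant ratio is possible in quasi-polynomial time with resource augmentation [AGH+25].

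For linear weights on arbitrary rectangles, Chalermsook and Walczak [CW21] gave an $\Omega(1/\log\log n)$-approximation. Their method colors a multiset of rectangles with clique number $O(\log n)$. It relies on linearity, and does not give this ratio with bags or with a submodular objective.

### 1.2 Results

**Theorem 1.4.** There is a randomized polynomial-time algorithm for UFP with bag constraints and a non-negative submodular objective whose expected value is $\Omega(1/\log\log m)\cdot\mathrm{OPT}$. In particular, its ratio is $\Omega(1/\log\log n)$.

**Corollary 1.5.** Weighted UFP with bags has an $\Omega(1/\log\log n)$-approximation. Weighted UFP with time windows, on an explicitly given path with $m$ edges, has an $\Omega(1/\log\log m)$-approximation.

Theorem 1.4 rests on a structural result that does not involve the objective.

**Theorem 1.6.** The top-drawn rectangles of any instance can be partitioned into at most $3(2+\log(1+\log m))$ parts, each with a $5$-perfectly orientable intersection graph. The partition and the orientations can be found in polynomial time.

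Some dependence on $n$ is unavoidable. Thus the loss in passing from linear to submodular objectives is unbounded for UFP.

**Theorem 1.7.** Fix $c$. Every randomized algorithm for submodular UFP that makes at most $2^{(\log n)^c}$ value queries has ratio $O(1/\log\log\log n)$ for infinitely many $n$. This holds for monotone objectives, without bags, and with unlimited computation.

For the multilinear relaxation the barrier is much closer to our guarantee. Let $F$ denote the multilinear extension of $f$.

**Theorem 1.8.** There are arbitrarily large instances with a monotone objective and a point $x$ in the convex hull of the feasible sets such that
$$F(x)=\Omega\Big(\frac{\log\log n}{\log\log\log n}\Big)\cdot \mathrm{OPT}.$$

**Remark.** Theorems 1.4 and 1.7 do not match, and we do not determine the optimal ratio. Theorem 1.8 shows that a substantially better algorithm cannot simply round an arbitrary point of the multilinear relaxation, whichever polytope is used.

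**Organization.** Section 2 collects background. Section 3 proves Theorem 1.6 and Section 4 proves Theorem 1.4. Section 5 proves the two lower bounds. Section 6 lists open problems.

## 2 Preliminaries

Logarithms are in base 2, and $x(A)=\sum_{i\in A}x_i$.

**Submodular functions.** A function $f$ is submodular if $f(A)+f(B)\ge f(A\cup B)+f(A\cap B)$ for all $A,B$. A non-negative submodular function is therefore subadditive. For $x\in[0,1]^V$, let $X(x)$ contain each $i$ independently with probability $x_i$. The multilinear extension is $F(x)=\mathbb E f(X(x))$.

**Lemma 2.1.** Let $\Psi:[0,1]^d\to\mathbb R$ be continuously differentiable. Suppose its partial derivatives are non-negative and are non-increasing in every variable. If $\xi_1,\dots,\xi_d:2^V\to[0,1]$ are monotone and submodular, then so is $\Psi\circ\xi$.

*Proof.* Let $A\subseteq B$ and $v\notin B$. Let $\Delta_A\ge\Delta_B\ge0$ be the vectors of marginal values of $v$ with respect to $A$ and $B$. Then
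$$\Psi(\xi(A)+\Delta_A)-\Psi(\xi(A))\ \ge\ \Psi(\xi(A)+\Delta_B)-\Psi(\xi(A))\ \ge\ \Psi(\xi(B)+\Delta_B)-\Psi(\xi(B))\ \ge\ 0.\qquad\square$$

**Contention resolution.** We use the following form of the multilinear framework.

**Theorem 2.2** ([FNS11, CVZ14]). Let $\mathcal Q\subseteq[0,1]^V$ be a down-closed polytope given by polynomially many inequalities, and let $\gamma\in(0,1]$. Let $\pi$ be a polynomial-time map with $\pi(A)\subseteq A$ such that:

1. if $i\in A\subseteq A'$ and $i\in\pi(A')$, then $i\in\pi(A)$;
2. $\Pr[\,i\in\pi(X(\gamma x))\mid i\in X(\gamma x)\,]\ge\frac12$ for all $x\in\mathcal Q$ and all $i$ with $x_i>0$.

Then, for any non-negative submodular $f$, a randomized polynomial-time algorithm outputs a subset $S$ of some $\pi(A)$ with
$$\mathbb E f(S)=\Omega(\gamma)\cdot\max\{f(T):\mathbf 1_T\in\mathcal Q\}.$$

Indeed, measured continuous greedy [FNS11] finds $x\in\mathcal Q$ for which $F(x)$ is at least $1/e-o(1)$ times this maximum. The rounding theorem for monotone schemes [CVZ14] then gives $\mathbb E f(S)\ge F(\gamma x)/2\ge\gamma F(x)/2$.

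## 3 Splitting Rectangles into Elimination Graphs

The proof of Theorem 1.6 has two steps, each of which takes one logarithm. The first applies to arbitrary rectangles. The second uses the capacity profile.

### 3.1 Families with few disjoint crossings

For rectangles $R=I\times J$ and $R'=I'\times J'$, write $R\preceq R'$ if $I\subseteq I'$ and $J'\subseteq J$. In words, $R'$ is wider and flatter than $R$ and crosses it. This relation is reflexive and transitive.

We need a classical fact [AG60]: if $R$ and $R'$ intersect, then one contains a corner of the other, or they are comparable under $\preceq$. To see this, suppose no corner of $R$ lies in $R'$. Then $I'\subsetneq I$ or $J'\subsetneq J$. If also no corner of $R'$ lies in $R$, then $I\subsetneq I'$ or $J\subsetneq J'$. Together these force comparability.

For a family $\mathcal R$ and $R\in\mathcal R$, define:

- $h(R)$, the maximum number of pairwise disjoint $R'\in\mathcal R$ with $R\preceq R'$;
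- $w(R)$, the maximum number of pairwise disjoint $R'\in\mathcal R$ with $R'\preceq R$.

Both are at least 1.

**Lemma 3.1.** Suppose $h\le\kappa$ throughout $\mathcal R$, or $w\le\kappa$ throughout $\mathcal R$. Then $\mathcal R$ can be partitioned in polynomial time into at most $1+\log\kappa$ parts that are $5$-perfectly orientable.

*Proof.* Exchanging the axes exchanges $h$ and $w$, so assume $h\le\kappa$. All rectangles $R'\succeq R$ overlap horizontally. Two of them are therefore disjoint exactly when their vertical intervals are, and $h(R)$ can be computed by greedy interval scheduling.

The function $h$ is superadditive:
$$R\preceq R',\quad R\preceq R'',\quad R'\cap R''=\emptyset\qquad\Longrightarrow\qquad h(R)\ge h(R')+h(R'').\tag{1}$$
Indeed, take families attaining $h(R')$ and $h(R'')$. Their vertical intervals lie inside those of $R'$ and $R''$ respectively, and these two intervals are disjoint. So the union of the two families is pairwise disjoint. By transitivity, each of its members is $\succeq R$.

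Let $\mathcal R_p=\{R:2^p\le h(R)<2^{p+1}\}$ for $0\le p\le\log\kappa$, where $h$ is computed in the whole family $\mathcal R$. By (1), for each $R\in\mathcal R_p$, the members $R'\succeq R$ of $\mathcal R_p$ intersect pairwise.

Orient an intersecting pair in $\mathcal R_p$ from $R$ to $R'$ if $R'$ contains a corner of $R$ or $R\preceq R'$. At least one direction qualifies; if both do, choose either. The out-neighbors of $R$ are covered by one clique for each of its four corners, together with the clique of rectangles $\succeq R$. $\square$

### 3.2 Three types of top-drawn rectangles

For top-drawn rectangles, $h$ and $w$ can both be as large as $\Omega(n)$. We separate the tasks into three types so that within each type one of the two is logarithmic.

Fix an edge $z_i\in I_i$ of capacity $b_i$. The *reach* of task $i$ is the maximal interval $[s_i',t_i']\supseteq I_i$ on which all capacities exceed $\ell_i$. Call task $i$

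- *right-heavy* if $t_i-z_i>z_i-s_i'$;
- *left-heavy* if it is not right-heavy and $z_i-s_i>t_i'-z_i$;
- *balanced* otherwise.

So the path on one side of the bottleneck is compared with the reach on the *other* side.

**Lemma 3.2.** In the family of right-heavy tasks, $w\le1+\log m$. The same holds in the family of left-heavy tasks.

*Proof.* By symmetry, consider right-heavy tasks. Fix $j$ and a set of right-heavy tasks $i$ with pairwise disjoint rectangles $R_i\preceq R_j$. These rectangles overlap vertically. Hence their paths $I_i$ are disjoint subintervals of $I_j$.

For each such $i$, all capacities on $I_j$ are at least $b_j>\ell_j\ge\ell_i$. Thus $I_j$ lies in the reach of $i$, and $s_i'\le s_j$. Put $y_i=z_i-s_j\ge0$. Since $i$ is right-heavy,
$$t_i-z_i>z_i-s_i'\ge y_i.$$
If $i'$ is the next task to the right, then $z_{i'}>t_i$, so $y_{i'}\ge2y_i+1$. The quantity $y_i+1\in[1,m]$ at least doubles from each task to the next. There are therefore at most $1+\log m$ tasks. $\square$

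**Lemma 3.3.** In the family of balanced tasks, $h\le2+2\log m$.

*Proof.* Fix $i$ and a set of balanced tasks $j$ with pairwise disjoint rectangles $R_j\succeq R_i$. All their paths contain $z_i$, so their vertical intervals are disjoint.

Consider those with $z_j\ge z_i$, in decreasing order of $b_j$, and put $y_j=z_j-z_i$. If $j'$ follows $j$, then $b_{j'}\le\ell_j$, so $z_{j'}$ is outside the reach of $j$. That reach contains $z_i$, and $z_{j'}\ge z_i$. Hence $z_{j'}>t_j'$. Since $j$ is balanced and $s_j\le z_i$,
$$z_{j'}>t_j'\ge z_j+(z_j-s_j)\ge z_j+y_j.$$
Thus $y_{j'}\ge2y_j+1$, and there are at most $1+\log m$ such tasks. The tasks with $z_j\le z_i$ are symmetric. $\square$

*Proof of Theorem 1.6.* Apply Lemma 3.1 to each of the three types, with $\kappa=2+2\log m$. $\square$

## 4 The Approximation Algorithm

Call task $i$ *small* if $d_i\le b_i/8$, and *large* otherwise. Let $V_0$ be the set of small tasks. Partition the large tasks into $V_1,\dots,V_L$ by Theorem 1.6, so that $L=O(\log\log m)$.

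For each $j$ we give a polytope $\mathcal Q_j$ containing every feasible subset of $V_j$, and a map $\pi_j$ whose outputs are feasible. The algorithm is then as follows.

> **ufp-submod**
> 1. Compute $V_0,\dots,V_L$.
> 2. For $j=0,\dots,L$, apply Theorem 2.2 on the ground set $V_j$ with $\mathcal Q_j$ and $\pi_j$, obtaining $S_j$.
> 3. Return the set $S_j$ of largest value.

### 4.1 Large tasks

The next lemma is a version of facts from [BSW14].

**Lemma 4.1.** Tasks with pairwise disjoint rectangles satisfy the capacity constraints. In a feasible set of large tasks, every clique of rectangles has at most 16 members.

*Proof.* For the first claim, the tasks using edge $e$ have disjoint vertical intervals, of sizes $d_i$, inside $[1,u_e]$.

For the second, pairwise intersecting rectangles have a common point $(e,y)$. Consider the tasks of the clique with $z_i\ge e$, and let $i^*$ have the smallest $z_i$ among them. They all use edge $z_{i^*}$, so the others have total demand at most $\ell_{i^*}<y$. Each has demand more than $b_i/8\ge y/8$, so there are at most 7 others. The tasks with $z_i\le e$ are symmetric. $\square$

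Fix $j\ge1$, and let $N^+(i)$ be the out-neighborhood of $i$ in the orientation of $V_j$. Define $\mathcal Q_j\subseteq[0,1]^{V_j}$ by
$$x(N^+(i))\le80\ \text{ for each } i\in V_j,\qquad x(B\cap V_j)\le1\ \text{ for each bag }B.$$
By Lemma 4.1, $\mathcal Q_j$ contains every feasible subset of $V_j$.

Let $\pi_j(A)$ consist of the tasks of $A$ that have no out-neighbor in $A$ and no other task of their bag in $A$. This is the scheme of [CQ23] with bags added. Its output has disjoint rectangles and respects the bags, so it is feasible. Condition 1 of Theorem 2.2 is immediate. By the union bound, a task of $X(\gamma x)$ is rejected with probability at most $81\gamma$. So condition 2 holds with $\gamma=1/162$.

### 4.2 Small tasks

A constant ratio for small tasks is known [CEK09, ACEW18]. We include a short proof. Let $\mathcal Q_0\subseteq[0,1]^{V_0}$ be given by the bag constraints and the capacity constraints $\sum_{i:e\in I_i}d_ix_i\le u_e$.

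Task $i\in V_0$ has *class* $k$ if $2^k\le b_i<2^{k+1}$. In that case $d_i<2^{k-2}$. The map $\pi_0$ keeps a class-$k$ task $i\in A$ if both of the following hold:

- no other task of its bag is in $A$;
- the other class-$k$ tasks of $A$ that use edge $s_i$ have total demand at most $2^{k-2}$.

*The output is feasible.* Among the kept class-$k$ tasks on an edge $e$, take one with the largest $s_i$. The others all use $s_i$, so class $k$ puts load at most $2^{k-1}$ on $e$. Only classes with $2^k\le u_e$ use $e$, and their loads sum to less than $u_e$.

*The conditions hold.* Condition 1 is immediate. For condition 2, fix $x\in\mathcal Q_0$ and an edge $e$. The class-$k$ tasks on $e$ with $z_i\ge e$ all use the nearest of their edges $z_i$, whose capacity is below $2^{k+1}$. The same is true on the left. So class $k$ has fractional load at most $2^{k+2}$ on $e$. By Markov's inequality and the union bound, a sampled task is rejected with probability at most $16\gamma+\gamma$. We take $\gamma=1/34$.

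*Proof of Theorem 1.4.* Let $T$ be optimal. Each $T\cap V_j$ is feasible, so $\mathbb E f(S_j)=\Omega(f(T\cap V_j))$. By subadditivity, $\sum_jf(T\cap V_j)\ge f(T)$. The best $S_j$ therefore has expected value $\Omega(f(T)/(L+1))$. $\square$

Corollary 1.5 is the case of a linear objective.

## 5 Lower Bounds

### 5.1 Tree instances and stacks

A *tree instance* is a rooted tree in which each node $v$ has a specified ancestor $\mathrm{top}(v)$, possibly $v$ itself. The *stem* of $v$ is the path from $v$ to $\mathrm{top}(v)$. A set of nodes is *feasible* if none of its nodes lies on the stem of another.

**Lemma 5.1.** Every tree instance is a UFP instance with one task and one edge per node, and with the same feasible sets.

*Proof.* List the nodes in preorder and create one edge for each. The edge of a node at depth $a$ has capacity $3\cdot4^a$. Suppose $v$ has depth $a$ and $\mathrm{top}(v)$ has depth $t$. Then task $v$ uses the edges of the subtree of $v$, which are consecutive, and has demand $3\cdot4^a-4^t\ge2\cdot4^a$. It leaves exactly $4^t$ units free on its own edge.

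Any other node on the stem of $v$ uses that edge and has demand at least $2\cdot4^t$. So the two tasks cannot both be chosen.

Conversely, let $S$ be feasible in the tree. The tasks of $S$ on a given edge lie on one root path. Let $v$ be the deepest of them, with $a$ and $t$ as above. The others have distinct depths below $t$, so their total demand is at most $\sum_{j<t}3\cdot4^j<4^t$. The load is thus at most $3\cdot4^a$, which is at most the capacity of the edge. $\square$

A *gadget* is a tree instance together with a monotone submodular function $g$ such that $g(\emptyset)=0$. A leaf is *blocked* by $S$ if its root path contains a node of $S$. Let $\beta(S)$ be the fraction of blocked leaves.

Suppose that $g(S)\le\Lambda\beta(S)$ for all $S$. We call the gadget

- $(\eta,\Lambda)$-*bounded* if $g(S)\le1+\eta$ for all feasible $S$;
- $(\eta,\Lambda)$-*priced* if $g(S)\le\beta(S)+\eta$ for all feasible $S$.

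In a priced gadget, leaving a leaf unblocked costs its share of the value. The gadget $G_0$, consisting of one node with $g=\beta$, is $(0,1)$-priced.

We build larger gadgets from copies of smaller ones, arranged in levels. The stem of a node in a copy stays inside that copy. In every construction, the root path of a uniformly random leaf passes through a uniformly random copy in each level, and exits that copy through a uniformly random leaf.

The gadget $\mathrm{Stack}_K(G)$ has $K$ levels. Level 1 is one copy of $G$. Below each leaf of a copy in level $i<K$ hangs one copy in level $i+1$. The function is the average, over the levels, of the average value of the copies in that level.

**Lemma 5.2.** If $G$ is $(\eta,\Lambda)$-bounded, then $\mathrm{Stack}_K(G)$ is $(\eta+\Lambda/K,\Lambda)$-priced.

*Proof.* Let $g'$ and $\beta'$ refer to the stack. The root path of a random leaf passes through copies $C_1,\dots,C_K$, and
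$$g'(S)=\frac1K\sum_i\mathbb E\,g(S\cap C_i).$$
Let $B_i$ be the event that the path meets $S$ inside $C_i$. Given $C_1,\dots,C_i$, this event has probability $\beta(S\cap C_i)$. Hence $\mathbb E\,g(S\cap C_i)\le\Lambda\Pr[B_i]\le\Lambda\beta'(S)$.

Now let $S$ be feasible, and let $E_i$ be the event that none of $B_1,\dots,B_{i-1}$ occurs. Bound $g(S\cap C_i)$ by $\Lambda\beta(S\cap C_i)$ on $E_i$, and by $1+\eta$ otherwise. This gives
$$\mathbb E\,g(S\cap C_i)\le(1+\eta)\beta'(S)+\Lambda\Pr[E_i\cap B_i].$$
The events $E_i\cap B_i$ are disjoint. Averaging over $i$ gives $g'(S)\le\beta'(S)+\eta+\Lambda/K$. $\square$

### 5.2 The gap of the multilinear relaxation

*Proof of Theorem 1.8.* Fix an integer $\sigma\ge2$. Define $\mathrm{Fan}(G)$ by giving each leaf of $G$ exactly $\sigma$ new children, whose top is the root of $G$. Add to $g$ the fraction of old leaves that have a new child in $S$.

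If $S$ is feasible, any such old leaf is unblocked in $G$. The added term is then at most $1-\beta(S\cap G)$. For every $S$, the added term is at most $\sigma$ times the fraction of new leaves in $S$. So if $G$ is $(\eta,\Lambda)$-priced, then $\mathrm{Fan}(G)$ is $(\eta,\Lambda+\sigma)$-bounded.

Let $K=\sigma(1+\sigma^2)$, and let $G_s=\mathrm{Stack}_K(\mathrm{Fan}(G_{s-1}))$ for $s=1,\dots,\sigma$. By induction and Lemma 5.2, $G_s$ is $(s/\sigma,1+s\sigma)$-priced. So $G_\sigma$ has $\mathrm{OPT}\le2$.

Let $T_s$ consist of all copies in $G_\sigma$ of the nodes added by the fan in round $s$. Each $T_s$ is feasible. Put $x=\frac1\sigma\sum_s\mathbf 1_{T_s}$. The objective contains one added term for each round, and that term has expectation $1-(1-1/\sigma)^\sigma\ge1-1/e$ under $X(x)$. Thus $F(x)\ge(1-1/e)\sigma$.

The tree has at most $(2K)^\sigma$ levels of nodes, and each node has at most $\sigma$ children. Hence $\log\log n=O(\sigma\log\sigma)$, and the theorem follows. $\square$

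### 5.3 The query lower bound

We replace the fan by a gadget that hides a good solution. Its shape and its quadratic recurrence are modeled on the group Steiner tree gap instance of Halperin et al. [HKK+07]. The hiding is a nested use of the symmetry technique of [FMV11, Von13].

Fix large integers $H$ and $N$, and put
$$W=2^{H+1}-1,\qquad r_h=(1+h/3)^2,\qquad r=r_H,\qquad\delta=1/H.$$

**Funnels.** The gadget $\mathrm{Funnel}(G)$ has levels $0,\dots,H$ of copies of $G$.

- Level 0 is one copy.
- Below each leaf of a copy in level $i<H$ hang $2N$ copies in level $i+1$, grouped into $N$ pairs.
- Below each leaf of a copy in level $H$ hangs one new *long* node, whose top is the root of the funnel.

We define functions $q_p(S)$ for the leaves $p$ of the copies, from the bottom up. For a copy $C$, let $q_C$ be the average of $q_p$ over the leaves of $C$. In level $H$, $q_p(S)$ indicates whether the long node below $p$ is in $S$. In the other levels,
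$$q_p=\psi(z_p),\qquad\psi(z)=2z-z^2,$$
where $z_p$ is the average of $q_C$ over the $2N$ copies below $p$.

Let $\bar g_i$ be the average value of the copies in level $i$, and let $q=q_C$ for the copy in level 0. The function of the funnel is
$$g'=\frac1W\Big(\sum_{i=0}^H2^i\bar g_i+r\,q\Big).\tag{2}$$
It is monotone and submodular by Lemma 2.1.

**Lemma 5.3.** If $G$ is $(\eta,\Lambda)$-priced, then $\mathrm{Funnel}(G)$ is $(\eta,\Lambda+r)$-bounded.

*Proof.* Let $\bar\beta_i$ be the average of $\beta(S\cap C)$ over the copies $C$ in level $i$. Let $\beta'$ refer to the funnel. Then $\bar g_i\le\Lambda\bar\beta_i\le\Lambda\beta'$. Since $\psi(z)\le2z$, we also have $q\le2^H\beta'\le W\beta'$. Hence $g'\le(\Lambda+r)\beta'$.

Let $S$ be feasible. For a leaf $p$ of a copy, let $o_p=1$ if $p$ is unblocked within that copy, and $o_p=0$ otherwise. Define $c_p=o_p$ in level $H$. In the other levels define $c_p=o_p+2\bar c$, where $\bar c$ is the average of $c$ over the leaves of the copies directly below $p$. We claim that
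$$c_p\ge r_h\,q_p\qquad\text{for } p\text{ in level }H-h.\tag{3}$$

This is trivial if $q_p=0$. Otherwise $S$ contains a long node below $p$, and feasibility gives $o_p=1$. This proves (3) for $h=0$. For $h\ge1$, note that $z_p\ge q_p/2$, so $2z_p=q_p+z_p^2\ge q_p+q_p^2/4$. By induction and the AM–GM inequality,
$$c_p\ \ge\ 1+2r_{h-1}z_p\ \ge\ r_{h-1}q_p+\Big(1+\frac{r_{h-1}q_p^2}{4}\Big)\ \ge\ \big(r_{h-1}+\sqrt{r_{h-1}}\big)\,q_p\ \ge\ r_hq_p.$$

Averaging (3) over the leaves in level 0 gives $rq\le\sum_i2^i(1-\bar\beta_i)$. Since $G$ is priced, $\bar g_i\le\bar\beta_i+\eta$. Substituting both bounds into (2) gives $g'\le1+\eta$. $\square$

Let $K=\lceil W(1+Wr)\rceil$. Starting again from $G_0$, define
$$G_s=\mathrm{Stack}_K(\mathrm{Funnel}(G_{s-1})),\qquad s=1,\dots,W.$$
By Lemmas 5.2 and 5.3, $G_s$ is $(s/W,1+sr)$-priced. So the function $g$ of $G_W$ satisfies
$$g(S)\le2\quad\text{for every feasible }S.\tag{4}$$

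**The planted function.** In every pair of every funnel occurring in $G_W$, *mark* one of the two copies, uniformly and independently. Let $\omega$ denote the marking.

Define $g^\omega$ by the same formulas as $g$, with one change. In every funnel, replace $q_p=\psi(z_p)$ by $q^\omega_p=\Psi(a_p,b_p)$. Here $a_p$ and $b_p$ are the averages of $q_C^\omega$ over the marked and the unmarked copies below $p$, and
$$\Psi(a,b)=\psi\Big(\frac{a+b}2\Big)+\frac14\max\{|a-b|-\delta,\,0\}^2.$$

On $[0,1]^2$ we have $0\le\Psi\le a+b-ab\le1$, and
$$\frac{\partial\Psi}{\partial a}=1-\frac{a+b}2+\frac12\,\mathrm{sgn}(a-b)\max\{|a-b|-\delta,\,0\}.$$
This derivative is at least $1-\max\{a,b\}\ge0$, and it is non-increasing in both $a$ and $b$. The other derivative is symmetric. By Lemma 2.1, $g^\omega$ is monotone and submodular. Moreover,
$$\Psi(a,b)\ge\Psi(a,0)\ge a-\delta/2.\tag{5}$$

**Lemma 5.4.** For every $\omega$, some feasible set $T$ has $g^\omega(T)\ge H/36$.

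*Proof.* Suppose that for every marking, $G_{s-1}$ has a feasible set of planted value at least $\rho$. In $\mathrm{Funnel}(G_{s-1})$, call the level-0 copy *open*, and call a lower copy open if it is marked and hangs below an open copy. A $2^{-i}$ fraction of level $i$ is open.

Choose all long nodes below open copies in level $H$. In each copy that is not open, choose a feasible set of planted value at least $\rho$. The union is feasible, because the stems of the chosen long nodes pass only through open copies.

By (5), an open copy $C$ in level $H-h$ has $q_C^\omega\ge1-h\delta/2$. In particular $q^\omega\ge1/2$. Since $r\ge H(H+1)/9$, the planted value is at least
$$\frac1W\Big(\rho\sum_{i=0}^H(2^i-1)+\frac r2\Big)\ \ge\ \rho+\frac{H+1}W\Big(\frac H{18}-\rho\Big).$$
Stacking preserves this bound, since we can take such a set in every copy.

So each round multiplies the difference $H/18-\rho$ by $1-(H+1)/W$. Starting from $\rho=0$, after $W$ rounds we have $\rho\ge(1-e^{-H-1})H/18\ge H/36$. $\square$

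**Lemma 5.5.** For every fixed set $S$,
$$\Pr_\omega[\,g^\omega(S)\ne g(S)\,]\le2n\exp(-N\delta^2/2).$$

*Proof.* Consider a node $p$ with $2N$ copies below it. Compare the averages of the unplanted values $q_C(S)$ over its marked and its unmarked copies. Their difference is an average of $N$ independent symmetric random variables in $[-1,1]$. By Hoeffding's inequality, it exceeds $\delta$ in absolute value with probability at most $2\exp(-N\delta^2/2)$. There are at most $n$ such nodes.

Suppose no difference exceeds $\delta$. Recall that $\Psi(a,b)=\psi((a+b)/2)$ when $|a-b|\le\delta$. Working upward from level $H$ in each funnel, we get $q_p^\omega(S)=q_p(S)$ for every $p$. Hence $g^\omega(S)=g(S)$. $\square$

*Proof of Theorem 1.7.* Let $D$ be the number of levels of nodes in $G_W$. It does not depend on $N$, and
$$H\le D\le(K(H+2))^W=2^{O(H2^H)}.$$
Choose $N=2^D$. Each node has at most $2N$ children, so $D\le\log n\le D(D+1)$. In particular, $H=\Omega(\log\log\log n)$.

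Give the algorithm the UFP instance of Lemma 5.1 for $G_W$, with objective $g^\omega$ for a random $\omega$. The capacities and tasks do not depend on $\omega$.

Fix the algorithm's random bits. Consider the queries it makes, and the set it returns, when its oracle is $g$. By Lemma 5.5, the probability that $g^\omega$ differs from $g$ on any of these sets is at most
$$\big(2^{(\log n)^c}+1\big)\cdot2n\exp\big(-2^D/(2H^2)\big)=o(1/H).$$
If it differs on none, the algorithm behaves identically on $g^\omega$, and by (4) it returns a set of value at most 2. By Lemma 5.4, the optimum is at least $H/36$.

Averaged over $\omega$ and the random bits, the ratio is therefore at most $72/H+o(1/H)$. The same bound holds for some fixed $\omega$. $\square$

## 6 Concluding Remarks and Open Problems

The conflict graphs of UFP are far from being elimination graphs, but they are unions of very few of them. This is enough for an exponential improvement in the approximation ratio. A constant ratio is impossible for submodular objectives. Several questions remain.

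- What is the optimal ratio between $1/\log\log n$ and $1/\log\log\log n$? By Theorem 1.8, coming close to the second bound requires going beyond the multilinear relaxation.
- Does weighted UFP with bags have a constant-factor approximation? Theorem 1.7 uses a hidden objective and does not exclude this.
- Can the guarantee of Theorem 1.4 be obtained deterministically? The deterministic algorithms of [CQ23] need an elimination ordering, whereas Lemma 3.1 gives only an orientation.
- Can similar decompositions improve the $\Omega(1/\log^2n)$ ratio for unsplittable flow on trees [CEK09, ACEW18]?
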